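# Low depth amplitude estimation with an optimal noise floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** On noisy hardware, the error of amplitude estimation stops decreasing after a certain number of shots. Trapped ion experiments have shown that Grover iterations lower this floor compared to direct sampling. They leave open how low it can be made when the noise is unknown, and at what cost.

We answer both questions, up to constant factors, for Pauli noise of strength $\gamma$ per oracle call. The noise may affect every operation, drift, and be correlated in time. Every algorithm built from the standard Grover circuits has a worst-case floor of at least $\gamma/2$. We give an algorithm with one ancilla whose error is at most $\epsilon+6\gamma^2$ for every amplitude, and we prove that no black-box algorithm has a floor below $\gamma^2/16$. With $D\ge4$ sequential calls on each of $P\ge1$ registers, the algorithm makes $O(1/\epsilon+1/(PD\epsilon^2)+\gamma/\epsilon^2)$ calls, which is optimal. Without noise, a variant reaches the Heisenberg limit in five layers of parallel calls, where logarithmically many were used before.

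## I. Introduction

Amplitude estimation (AE) [2] finds the success probability of a quantum circuit to additive error $\epsilon$ with $O(1/\epsilon)$ calls to that circuit. It is the source of the quadratic speedup for Monte Carlo methods [3]. The textbook algorithm makes all its calls in sequence, which is too deep for near term devices.

A long line of work has reduced these requirements. Suzuki *et al.* [4] replaced the Fourier transform by maximum likelihood estimation (MLE). The algorithms of [5] trade the depth $D$ against the total number of calls $N$. After further progress in [6], the noiseless tradeoff $ND=\Theta(\epsilon^{-2})$ was settled by Erle and Koczor [7] and by Ambainis, Gilyén and Kokainis [8]. Oshio, Wada and Yamamoto [9] entangled $P$ registers and obtained depth $O(1/(\epsilon P)+\log P)$ with $O(1/\epsilon+P\log P)$ calls.

On hardware the limiting quantity is bias. Giurgica-Tiron *et al.* [1] found on a trapped ion computer that direct sampling saturates at mean error $0.053$, while MLE reaches $0.0138$. Their algorithm with a correctness proof, based on the Chinese remainder theorem, did worse than MLE, partly because errors were correlated in time. A recent trapped ion study [10] reports typical floors of $0.02$ to $0.05$. It finds much smaller error at one depth, where the ideal outcome is nearly balanced.

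Noise aware AE algorithms usually assume a depolarizing form for the noise [11], or a fixed noise channel for each layer [12]. General error mitigation can remove bias if the noise can be learned, amplified or sampled in other circuits [13]. These methods rely on different circuits experiencing related noise. Purification [14] and echo methods [15, 16] avoid learning the noise, and quadratic error suppression was observed numerically for some circuits in [15].

The closest work is by Gu, Ma, Forcellini and Liu [17]. They proved that noise with Hermitian Kraus operators leaves the eigenphases of a repeated unitary unchanged to first order. They also noted that a single Pauli fault inside a circuit is Hermitian in every frame. Their theorem is perturbative. It assumes time independent noise, its convergence condition involves the spectral gaps, and it concerns eigenvalues rather than the total error of a finite algorithm.

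In this paper we determine the best possible floor for AE under unknown Pauli noise, and the cost of reaching it. For noise strength $\gamma\le1/40$ we show the following.

1. The circuits used in [1] have a worst-case floor of at least $\gamma/2$, whatever the schedule and postprocessing (Theorem 4).
2. The optimal floor lies between $\gamma^2/16$ and $6\gamma^2$. Four calls per circuit suffice to reach the upper value (Theorems 1 and 5).
3. For $12\gamma^2\le\epsilon\le1/6$, the optimal number of calls with $P$ registers of depth $D\ge4$ is
$$N=\Theta\!\left(\frac1\epsilon+\frac1{PD\epsilon^2}+\frac\gamma{\epsilon^2}\right)\tag{1}$$
at constant confidence (Theorems 1, 2 and 5).
4. Without noise, both logarithmic terms in the oracle costs of [9] can be removed by one round of classical feedback (Theorem 3).

The constants do not depend on the amplitude or the number of qubits. These results are theoretical, and we report no experiment or simulation.

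We use the Hermiticity observation of [17], return to the initial state as in [15], tunable reflection phases as in [18], and phase cycling as in [19]. The new ingredient is a block of four calls that has two *known* eigenvectors whenever a classical guess for the amplitude is correct. Random phases can then isolate faults from one another exactly, and a union bound replaces perturbation theory.

## II. The amplitude estimation algorithm and circuits

We are given an $n$-qubit evaluation oracle $\mathcal A$ and its inverse, with
$$\mathcal A|0^n\rangle=\sin\theta\,|1,x\rangle+\cos\theta\,|0,x'\rangle .$$
The goal is to estimate $p=\sin^2\theta$. Let $S_\chi$ be Pauli $Z$ on the first qubit, $\Pi_0=|0^n\rangle\langle0^n|$ and $S_0=2\Pi_0-I$. The circuits of [1] are $(\mathcal AS_0\mathcal A^\dagger S_\chi)^t\mathcal A$. A *direct sample* measures $S_\chi$ on $\mathcal A|0^n\rangle$, and its ideal mean is
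$$z=1-2p .$$
Depth always means the number of sequential calls to $\mathcal A$ or $\mathcal A^\dagger$.

Add an ancilla $c$, and put $|u\rangle=|0\rangle_c|0^n\rangle$ and $|v\rangle=|1\rangle_c|0^n\rangle$. We replace the two reflections by
$$S=e^{i\pi Z_cS_\chi/4},\qquad G(\phi)=e^{i\phi Z_c\Pi_0}=e^{i\phi Z_c/2}\,C\,e^{-i\phi Z_c/2}\,C. \tag{2}$$
Here $C$ is any fixed circuit on these $n+1$ qubits that flips $c$ exactly when the other qubits are $0^n$. We always compile $G$ as in (2). For a real guess $y$ of $z$, the *block* is
$$W=\mathcal A^\dagger S\mathcal A\;G(\phi_y)\;\mathcal A^\dagger S\mathcal A,\qquad \phi_y=\pi-2\arctan y .$$
It makes four calls, none of them controlled. Write $\Delta=z-y$.

**Lemma 1.** *We have $\langle u|W|u\rangle=-f$ and $\langle v|W|v\rangle=-\bar f$, where*
$$f=1+i\Delta-\frac{\Delta^2}{1+iy}. \tag{3}$$
*In particular, if $y=z$ then $W|u\rangle=-|u\rangle$ and $W|v\rangle=-|v\rangle$.*

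*Proof.* On the branch $Z_c=1$, the expectations of $S$ and $S^2$ in $\mathcal A|0^n\rangle$ are $(1+iz)/\sqrt2$ and $iz$. Also $e^{i\phi_y}=-(1-iy)/(1+iy)$. Hence
$$\langle u|W|u\rangle=iz+(e^{i\phi_y}-1)\frac{(1+iz)^2}{2}=-\frac{1-z^2}{2}-\frac{1-iy}{1+iy}\cdot\frac{(1+iz)^2}{2}.$$
Substituting $z=y+\Delta$ gives $-f$. On the branch $Z_c=-1$ all these quantities are conjugated. The last claim holds because $W$ is unitary and $f=1$. ∎

A *filter* is a gate $F=G(\pi r/4)$ with $r$ uniform in $\mathbb Z_8$. For every operator $B$,
$$\mathbb E_r\big[i^{-r}FBF^\dagger\big]=\langle u|B|v\rangle\,|u\rangle\langle v| . \tag{4}$$
Indeed, $Z_c\Pi_0$ has eigenvalue $1$ on $u$, $-1$ on $v$ and $0$ on all other basis states. A matrix unit with eigenvalue difference $d\in\{-2,\dots,2\}$ is multiplied by $e^{i\pi r(d-2)/4}$. This averages to zero unless $d=2$.

One shot of the *echo circuit* $E(t,y)$ runs as follows.

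1. Draw $a,b,r_0,\dots,r_t$ uniformly from $\mathbb Z_8$, conditioned on $K:=a+b+\sum_kr_k\equiv-1\pmod 4$.
2. Prepare the product state $(e^{i\pi a/4}|u\rangle+e^{-i\pi a/4}|v\rangle)/\sqrt2$.
3. Apply $F_tWF_{t-1}\cdots F_1WF_0$, where $F_k=G(\pi r_k/4)$.
4. Measure $M_b=i^b|v\rangle\langle u|+i^{-b}|u\rangle\langle v|$, with outcome $m\in\{-1,0,1\}$.

The last step measures $\pm X$ or $\pm Y$ on the ancilla and the other qubits in the standard basis. It records $0$ unless they read $0^n$. The circuit has depth $4t$ and no intermediate measurements.

## III. Noise model

Fix a time order for the elementary gates of a circuit, including idle gates and the gates inside $\mathcal A$, $\mathcal A^\dagger$ and $C$. There are fault *locations* after the preparation, after each gate, and before the measurement. A *fault pattern* $e$ inserts a nonidentity Pauli operator, of any weight, at some of the locations.

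A *step* consists of one oracle call and the gates up to the next call. Everything before the first call belongs to the first step, and the measurement belongs to the last step.

**Definition.** The noise has *strength at most $\gamma$* if the following holds for each shot, conditioned on the earlier history of the run. The pattern $e$ is independent of the random phases $a,b,r_k$ of that shot. Moreover, there are numbers $g_\ell\geq0$, summing to at most $\gamma$ over each step, such that
$$\Pr[\text{fault at }\ell]\le g_\ell,\qquad\Pr[\text{faults at }\ell\text{ and }\ell']\le g_\ell g_{\ell'}\quad(\ell\ne\ell'). \tag{5}$$

This includes independent Pauli noise and local stochastic Pauli noise. The noise on $\mathcal A$ need not be related to that on $\mathcal A^\dagger$. It may change from call to call, depend on $t$ and $y$, and be chosen adversarially from earlier outcomes. The algorithm knows only the bound $\gamma$.

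Randomized compiling [20] motivates the model. It converts Markovian errors on Clifford entangling gates into Pauli noise, provided the errors on single-qubit gates are gate independent. Our random phases enter only through single-qubit $Z$ rotations on the ancilla.

## IV. Echo based Amplitude Estimation

Without noise, the mean outcome of $E(t,y)$ is close to $2t\Delta$. The algorithm uses this signal to correct its guess, and lengthens the circuits as the guess improves.

> **Algorithm IV.1: Echo based AE**
>
> **Require:** accuracy $\epsilon$, failure probability $\delta$, maximum depth $D$, noise bound $\gamma$.
>
> 1. Set $T=\min\{\lfloor D/4\rfloor,\lfloor1/(40\gamma)\rfloor\}$, with $1/0=\infty$. Set $\rho_j=\frac1{14}(\frac34)^j$, and let $J\ge0$ be least with $\rho_J\le2\epsilon$.
> 2. Let $y_0$ be the mean of $\lceil5000\ln(4/\delta)\rceil$ direct samples.
> 3. For $j=0,\dots,J-1$:
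>    - Set $t_j=\min\{T,\lfloor(4/3)^j\rfloor\}$, $\delta_j=2^{j-J-1}\delta$ and $n_j=\lceil8\ln(2/\delta_j)/(t_j\rho_j)^2\rceil$.
>    - Run $n_j$ shots of $E(t_j,y_j)$, with mean outcome $\bar m$.
>    - Set $y_{j+1}=y_j+\bar m/(2t_j)$.
> 4. Output $\hat p=(1-y_J)/2$.

**Theorem 1.** *Let $\gamma\le1/40$, $D\ge4$ and $0<\epsilon,\delta\le1/3$. For every oracle and all noise of strength at most $\gamma$, Algorithm IV.1 satisfies*
$$\Pr\big[\,|\hat p-p|\le\epsilon+6\gamma^2\,\big]\ge1-\delta .$$
*Its depth is at most $D$, and its number of calls is*
$$O\!\left(\Big(\frac1\epsilon+\frac1{D\epsilon^2}+\frac{\gamma}{\epsilon^2}\Big)\log\frac1\delta\right).$$

The proof rests on the next lemma. Noise can change the slope of the signal at first order, but it moves the zero of the signal only at second order.

**Lemma 2.** *If $t|\Delta|\le1/12$ and $t\gamma\le1/40$, then the outcome of $E(t,y)$, conditioned on the history, satisfies*
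$$\left|\frac{\mathbb E[m]}{2t}-\Delta\right|\le\frac{|\Delta|}2+6\gamma^2 .$$

*Proof.* Fix a pattern $e$. Let $V$ be the product of all gates and faults between the ideal preparation and the ideal measurement. For independent uniform $r_k$, define
$$\Lambda_e(y)=\mathbb E_r\Big[i^{-\sum_kr_k}\,\langle u|V|u\rangle\,\overline{\langle v|V|v\rangle}\Big].$$
Clearly $|\Lambda_e|\le1$.

Drop the condition on $K$ for a moment. The average of $i^{-a}$ times the initial density matrix is $\frac12|u\rangle\langle v|$, and the average of $i^{-b}M_b$ is $|v\rangle\langle u|$. Thus $\mathbb E[i^{-K}m\mid e]=\Lambda_e/2$.

Let $\mu_k=\mathbb E[m\mid e,\,K\equiv k \bmod 4]$. Since $M_{b+2}=-M_b$, we have $\mu_{k+2}=-\mu_k$. The same expectation therefore equals $(\mu_0+i\mu_{-1})/2$, so
$$\mu_0=\operatorname{Re}\Lambda_e,\qquad\mu_{-1}=\operatorname{Im}\Lambda_e. \tag{6}$$
As $e$ is independent of the phases, the actual shot has $\mathbb E[m]=\sum_e\Pr[e]\operatorname{Im}\Lambda_e(y)$. We distinguish three kinds of pattern.

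*No faults.* Equation (4) and Lemma 1 give $\Lambda_e=f^{2t}$. Put $s=2t|\Delta|\le1/6$. Expanding the power of (3) and bounding each term gives
$$|f^{2t}-1-2it\Delta|\le(1+|\Delta|+\Delta^2)^{2t}-1-s\le\frac1{1-s}-1-s\le\frac s5 . \tag{7}$$
Here we used $1+|\Delta|+\Delta^2\le(1-|\Delta|)^{-1}$ and Bernoulli's inequality.

*Separated faults.* Call $e$ separated if a whole filter lies between any two of its faults. We claim that $\Lambda_e(z)$ is then real.

Apply (4) to every filter that contains no fault. This cuts the circuit into segments with at most one fault each, because a filter between two consecutive faults is fault free. For fixed values of the remaining $r_k$, the expression for $\Lambda_e(z)$ becomes a product over segments of factors
$$i^{-\varrho}\,\langle u|V'|u\rangle\,\overline{\langle v|V'|v\rangle}.$$
Here $V'$ is the segment, and $\varrho$ is the sum of the $r_k$ of the filters inside it.

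Write $V'=V_2QV_1$, where $Q$ is the fault or the identity. Then $V'=(V_2V_1)H$, where $H=V_1^\dagger QV_1$ is Hermitian. The ideal segment $V_2V_1$ is a product, possibly empty, of whole blocks and filters. Since $y=z$, it has eigenvectors $u$ and $v$, and the ratio of their eigenvalues is $i^\varrho$. The factor therefore equals $\langle u|H|u\rangle\langle v|H|v\rangle$, which is real. This proves the claim.

Now vary $y$ with $e$ fixed. By (2), $y$ enters $V$ only through $2t$ rotations $e^{\pm i\phi_yZ_c/2}$. Each has derivative of norm at most $1$, since $|d\phi_y/dy|\le2$. Hence $|d\Lambda_e/dy|\le4t$, and
$$|\operatorname{Im}\Lambda_e(y)|\le4t|\Delta|. \tag{8}$$

*All other patterns.* Divide the $4t$ steps into $t$ consecutive groups of four, so that group $k$ contains the $k$th block and $F_k$. Suppose no whole filter lies between two locations. Then either both are in one group, or the earlier is in some $F_{k-1}$ and the later is in group $k$. By (5),
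$$\Pr[e\text{ is not separated}]\le t\Big(\tfrac12(4\gamma)^2+\gamma\cdot4\gamma\Big)=12t\gamma^2. \tag{9}$$

We now combine the cases. A fault occurs with probability at most $4t\gamma$. The quantity $|\operatorname{Im}\Lambda_e-2t\Delta|$ is at most $6t|\Delta|$ for separated patterns, and at most $1+2t|\Delta|$ for all patterns. Therefore
$$|\mathbb E[m]-2t\Delta|\le\tfrac25t|\Delta|+4t\gamma\cdot6t|\Delta|+12t\gamma^2 .$$
Divide by $2t$ and use $\frac15+12t\gamma\le\frac12$. ∎

*Proof of Theorem 1.* We use the Azuma–Hoeffding inequality in the following form. The mean of $k$ successive outcomes in $[-1,1]$ differs from the mean of their conditional expectations by more than $s$ with probability at most $2e^{-ks^2/2}$. The shots need not be independent.

We show by induction that
$$|z-y_j|\le\rho_j+12\gamma^2. \tag{10}$$
A direct sample is a single step, so its conditional bias is at most $2\gamma$. Except with probability $\delta/2$, we get $|z-y_0|\le\frac1{20}+\frac1{50}<\rho_0$.

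Assume (10) for $j$. Then $t_j|z-y_j|\le\frac1{14}+\frac{12}{1600}<\frac1{12}$, so Lemma 2 applies to every shot of round $j$. Except with probability $\delta_j$, the sampling error of $\bar m$ is at most $t_j\rho_j/2$. In that case
$$|z-y_{j+1}|\le\tfrac12(\rho_j+12\gamma^2)+6\gamma^2+\tfrac14\rho_j=\rho_{j+1}+12\gamma^2 .$$
The failure probabilities sum to less than $\delta$. At $j=J$, (10) gives the stated accuracy.

The depth is at most $4T\le D$. Since $t_j\le1/(14\rho_j)$ and $1/t_j\le1/T+28\rho_j$, round $j$ makes
$$4t_jn_j=O\!\left(\Big(\frac1{\rho_j}+\frac1{T\rho_j^2}\Big)\Big(\log\frac1\delta+J-j\Big)\right)$$
calls. For $j<J$ we have $\rho_j>2\epsilon(4/3)^{J-1-j}$. The sum over rounds is thus $O\big((\epsilon^{-1}+T^{-1}\epsilon^{-2})\log(1/\delta)\big)$. Finally, $1/T\le8/D+80\gamma$. ∎

## V. Parallel Amplitude Estimation algorithms

### A. Trading depth for registers

The blocks need not run in sequence. As in [9], we can distribute them over registers whose ancillas share a GHZ state.

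Given $P$ registers of $n+1$ qubits, use $P'=\min\{P,t\}$ of them. Divide the $t$ blocks so that each register receives between $1$ and $\lceil t/P\rceil$. Prepare the ancillas in a GHZ state with a Clifford circuit. Register $i$ applies $e^{i\pi a_iZ_c/4}$ and then runs steps 3 and 4 of the echo circuit with its own random phases. Now $K$ is the sum of the phase variables of all registers, and $m$ is the product of their outcomes.

The locations of the GHZ circuit act on the ancillas and are shared out among the first steps of the registers. Every other location acts within one register. Condition (5) is imposed on all pairs of locations.

**Theorem 2.** *Run Algorithm IV.1 with these circuits and $T=\min\{P\lfloor D/4\rfloor,\lfloor1/(40\gamma)\rfloor\}$. Then the accuracy and depth guarantees of Theorem 1 hold, and $D$ is replaced by $PD$ in the number of calls.*

*Proof.* It suffices to check Lemma 2. Faults in the Clifford circuit leave the ancillas in a Pauli image of the GHZ state. Averaging with weight $\prod_i i^{-a_i}$ keeps only the component $\frac\sigma2(|0\rangle\langle1|)^{\otimes P'}$ of this state. Here $\sigma\in\{0,\pm1\}$, and $\sigma=1$ if the GHZ circuit has no fault.

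Thus (6) holds with $\Lambda_e=\sigma\prod_i\Lambda_{e_i}$, where $e_i$ consists of the remaining faults in register $i$. Without faults this is $f^{2t}$. If every $e_i$ is separated, it is real at $y=z$. Its derivative is at most $4t$ in modulus, which gives (8). Summing (9) over the registers gives $12t\gamma^2$, and a fault still occurs with probability at most $4t\gamma$. The rest of the proof is unchanged. ∎

### B. The Heisenberg limit in five layers

Algorithm IV.1 uses $O(\log(1/\epsilon))$ rounds of feedback. Without noise one round suffices, because the remainder in (3) is quadratic in $\Delta$.

> **Algorithm V.1: Two stage parallel AE**
>
> 1. Set $J=\lceil\log_2(1/\epsilon)\rceil$. Let $y$ be the mean of $2^J$ simultaneous direct samples.
> 2. For $j=0,\dots,J$, run $E(2^j,y)$ with one block per register. Take $\lceil72\ln(4\cdot8^{J-j})\rceil$ shots with $K\equiv0$, and as many with $K\equiv-1$. Run all shots for all $j$ simultaneously.
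> 3. Let $\hat\Lambda_j$ have the two sample means at level $j$ as its real and imaginary parts.
> 4. Set $x_{-1}=0$. For $j=0,\dots,J$, let $x_j$ be the value of $\arg\hat\Lambda_j$ nearest to $2x_{j-1}$, treating $0$ as having argument $0$ modulo $2\pi$.
> 5. Set $\hat z=y+2^{-J-1}x_J$ and output $(1-\hat z)/2$.

Step 4 is the unwrapping rule of robust phase estimation [21].

**Theorem 3.** *Without noise, Algorithm V.1 has root mean squared error $O(\epsilon)$ for every $p$. It makes $O(1/\epsilon)$ calls, in five parallel layers in total. If at most $P$ calls are allowed per layer, $O(1+1/(\epsilon P))$ layers suffice.*

*Proof.* By (6), $\hat\Lambda_j$ has mean $f^{2t}$ given $y$, where $t=2^j$. We have $|f|\le1$ and $|f-e^{i\Delta}|\le\frac32\Delta^2$. Hence $|f^{2t}-e^{2it\Delta}|\le3t\Delta^2$.

Call level $j$ good if $12\cdot2^j\Delta^2\le1$ and both sample means are within $1/6$ of their expectations. The second condition fails with probability at most $8^{j-J}$. At a good level, $\hat\Lambda_j$ is within $\frac14+\frac{\sqrt2}6<\frac12$ of $e^{i2^{j+1}\Delta}$. Its argument is then correct to within $\pi/6$ modulo $2\pi$.

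Let $k$ be the first level that is not good, with $k=J+1$ if there is none. We claim that $|x_j-2^{j+1}\Delta|\le\pi/6$ for $j<k$. Indeed, $2x_{j-1}$ is within $\pi/3$ of $2^{j+1}\Delta$, by induction or, for $j=0$, because $12\Delta^2\le1$. The correct value of the argument is thus within $\pi/2$ of $2x_{j-1}$, and it is selected.

It follows that $|2^{-k}x_{k-1}-\Delta|\le2\cdot2^{-k}$. This also holds for $k=0$, as $|\Delta|\le2$. Each level $j\ge k$ moves the estimate by at most $\pi2^{-j-1}$, so $|\hat z-z|\le6\cdot2^{-k}$. Splitting according to why level $k$ is not good,
$$\mathbb E[4^{-k}]\le4^{-J-1}+144\,\mathbb E[\Delta^4]+\sum_{j=0}^J8^{j-J}4^{-j}=O(4^{-J}).$$
Here $\mathbb E[\Delta^4]\le16\cdot4^{-J}$, by integrating Hoeffding's bound. This proves the accuracy.

The number of calls is $N=O\big(\sum_j2^j(J-j+1)\big)=O(1/\epsilon)$. Step 1 takes one layer and step 2 takes four.

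With $P$ registers, step 1 takes $\lceil2^J/P\rceil$ layers. A shot with $t>P$ takes $4\lceil t/P\rceil\le8t/P$ layers. Pack the other shots by first fit into batches of four layers, so that all but one batch are more than half full. The total is $O(1+N/P)$. ∎

## VI. Lower bounds for noisy Amplitude Estimation

All our hard instances have $n=1$ and independent, time independent faults, located only inside the oracle. Let $R(\alpha)=e^{-i\alpha Y/2}$. As an oracle it has $p=(1-\cos\alpha)/2$.

Describe a qubit by $\langle Y\rangle$ and $\zeta=\langle Z\rangle+i\langle X\rangle$. Then $R(\alpha)$ sends $\zeta$ to $e^{i\alpha}\zeta$. The Paulis $Z,X,Y$ send it to $\bar\zeta,-\bar\zeta,-\zeta$ respectively. Among these gates, only $X$ and $Z$ change $\langle Y\rangle$, and they negate it.

### A. Standard circuits

Call a circuit *standard* if it starts from $|0^n\rangle$, applies $\mathcal A,\mathcal A^\dagger,\mathcal A,\dots$ alternately, and measures in the standard basis. Between calls it may apply $S_0$, $S_\chi$ or nothing. This covers the circuits of [1, 4, 5], the even depth echo circuits of [6], and noise amplification by inserting $\mathcal A\mathcal A^\dagger$.

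**Theorem 4.** *For $0<\gamma\le1/2$ there are two oracles with $p=(1\pm\gamma)/2$, and noise of strength at most $\gamma$ for each, on which every standard circuit has the same output distribution. No algorithm using only standard circuits has error below $\gamma/2$ with probability above $1/2$ on both.*

*Proof.* Let $\mathcal A_\pm=R(\theta_\pm)R(\theta_\pm)$, where $\theta_\pm\in(0,\pi/2)$ and $\sin^2\theta_\pm=(1\pm\gamma)/2$. Between the two halves of each call, insert a fault with probability $\gamma/(1+\gamma)$. The fault is $Z$ in $\mathcal A_+$ and $\mathcal A_-^\dagger$, and it is $X$ in $\mathcal A_-$ and $\mathcal A_+^\dagger$.

This noise multiplies $\operatorname{Re}\zeta$ by $d_1$ and $\operatorname{Im}\zeta$ by $d_2$. For $Z$ faults, $(d_1,d_2)=(1,\frac{1-\gamma}{1+\gamma})$, and for $X$ faults the two are exchanged. With $c=\cos\theta_\pm$ and $s=\sin\theta_\pm$, the noisy calls act by
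$$\mathcal A_\pm:\ 1\mapsto(d_1c^2-d_2s^2)+ics(d_1+d_2)=i\tau,$$
$$\mathcal A_\pm^\dagger:\ i\mapsto cs(d_1+d_2)+i(d_2c^2-d_1s^2)=\tau,$$
where $\tau=\sqrt{(1-\gamma)/(1+\gamma)}$ for both signs.

These maps are linear over the reals. Both reflections equal $Z$, which preserves the real and imaginary axes. The initial state has $\zeta=1$ and $\langle Y\rangle=0$. By induction, the two instances give the same state after every call. ∎

### B. General algorithms

We now allow any algorithm that uses the noisy $\mathcal A$ and $\mathcal A^\dagger$ as black-box channels. It may have unlimited ancillas, and all its other operations are perfect. Only classical information passes between shots.

**Theorem 5.** *Let $\gamma\le1/2$ and $0<\epsilon\le1/6$. Suppose an algorithm has error at most $\epsilon$ with probability at least $2/3$, for every oracle and all noise of strength at most $\gamma$. Suppose it makes at most $M$ calls per shot and at most $N$ in total. Then*

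*(a) $\epsilon\ge\gamma^2/16$;*

*(b) $N=\Omega\big(1/\epsilon+1/(M\epsilon^2)+\gamma/\epsilon^2\big)$.*

*Proof of (a).* We construct two circuits with different amplitudes and the same noisy channel. Put $q=\gamma/2$, and define $\lambda\in(0,1]$ and $\xi\in[0,\pi/4]$ by
$$\lambda e^{-i\xi}=(1-q)^2-iq^2 .$$

The first circuit is $R(\pi/4)$, preceded and followed by independent $Z$ faults of probability $q$. It multiplies $\langle Y\rangle$ by $(1-2q)^2$, and
$$\zeta\mapsto\lambda e^{i(\pi/4-\xi)}\zeta+\sqrt2\,q(1-q)\,\bar\zeta. \tag{11}$$

The second circuit consists of two rotations $R(\pi/8-\xi/2)$, with one Pauli channel between them. Its probabilities are
$$w_{I},w_Y=\frac{(1-q)^2+q^2\pm\lambda}2,\qquad w_Z,w_X=q(1-q)\Big(1\pm\frac1{\sqrt2}\Big).$$
They sum to one. Since $(1-q)^2\le\lambda\le(1-q)^2+q^2$, they are nonnegative and $w_I\ge(1-q)^2\ge1-\gamma$.

This circuit sends $\zeta$ to $(w_I-w_Y)e^{i(\pi/4-\xi)}\zeta+(w_Z-w_X)\bar\zeta$, which is (11). It multiplies $\langle Y\rangle$ by $w_I+w_Y-w_X-w_Z=(1-2q)^2$. The two channels are therefore equal.

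Append $R(\pi/4+\xi/2)$ to both circuits. Implement the inverses by the reversed circuits with the same faults. This transposes the Bloch matrices, so the noisy inverses are also equal. No algorithm can distinguish the two instances. Their ideal oracles are $R(\pi/2\pm\xi/2)$, whose values of $p$ differ by
$$\sin(\xi/2)\ge\tfrac12\sin\xi=\frac{q^2}{2\lambda}\ge\frac{\gamma^2}8 .$$
Hence $2\epsilon\ge\gamma^2/8$. ∎

Part (b) uses known methods, namely hybrid arguments (see [8] for tight depth limited bounds) and classical simulation of noisy channels [22]. We include a proof for completeness.

*Proof of (b).* Take the oracles $R(\pi/2\pm\alpha)$ with $\sin\alpha=3\epsilon$, so that $\alpha\le\pi\epsilon$. Their values of $p$ differ by $3\epsilon$. The two transcript distributions $\pi_\pm$ then have total variation distance at least $1/3$. Their overlap $\mathcal B=\sum\sqrt{\pi_+\pi_-}$ is therefore at most $\sqrt{8/9}$.

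First take no noise. The oracles differ by at most $\alpha$ in norm, so after $k$ calls the purified states differ by at most $k\alpha$. Any measurement then has overlap at least $1-k^2\alpha^2/2$. Applied to the whole algorithm, this gives $N=\Omega(1/\epsilon)$.

If $M\alpha\le1$, a shot with $k\le M$ calls has overlap at least $e^{-kM\alpha^2}$. Induction on the remaining number of calls gives $\mathcal B\ge e^{-NM\alpha^2}$, so $N=\Omega(1/(M\epsilon^2))$. If $M\alpha>1$, this bound already follows from $N=\Omega(1/\epsilon)$.

For $\gamma>0$, add a $Y$ fault of probability $\gamma$ to each call. With $\eta=1-2\gamma$, the noisy oracle fixes $\langle Y\rangle$ and multiplies $\zeta$ by $i\eta e^{\pm i\alpha}$. Define $\beta\in(0,\pi/2]$ and $h\in[0,1)$ by
$$\cos\beta=\eta\cos\alpha,\qquad h\sin\beta=\eta\sin\alpha .$$
The same channel results from applying $R(\pi/2+\beta)$ with probability $(1\pm h)/2$ and $R(\pi/2-\beta)$ otherwise. Inverse calls are simulated by the inverse rotations. The algorithm can thus be simulated from $N$ tosses of a coin with bias $\pm h$. Overlap cannot decrease under processing, so
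$$\mathcal B\ge(1-h^2)^{N/2}=\Big(1+\frac{\eta^2\sin^2\alpha}{1-\eta^2}\Big)^{-N/2}\ge e^{-9N\epsilon^2/(4\gamma)},$$
where we used $1-\eta^2\ge2\gamma$. Hence $N=\Omega(\gamma/\epsilon^2)$. ∎

Theorem 5(b) with $M=PD$, together with Theorem 2 at accuracy $\epsilon/2$, proves (1). The instances in part (b) have known noise. Above the floor, not knowing the noise therefore costs only a constant factor in the worst case.

## VII. Comparison of Amplitude Estimation algorithms

The first table gives worst-case floors under unknown noise of strength $\gamma$.

| Method | Error floor in $p$ |
|---|---|
| Any schedule and estimator on standard circuits, including all algorithms of [1] | at least $\gamma/2$ |
| Algorithm IV.1, at any depth $D\ge4$ | at most $6\gamma^2$ |
| Any black-box algorithm | at least $\gamma^2/16$ |

At $\gamma=10^{-3}$, the first two entries are $5\times10^{-4}$ and $6\times10^{-6}$. Our steps contain more gates than standard ones, so a given device will have a larger $\gamma$ for them. This changes the constants but not the exponents.

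Theorem 4 is consistent with [17]. Its instances lie near $p=1/2$, where the eigenvalues $e^{\pm4i\theta}$ of the Grover channel are only $O(\gamma)$ apart. Theorem 1 needs neither a gap nor stationary noise.

The second table compares noiseless parallel algorithms at root mean squared error $\epsilon$.

| Method | Oracle layers | Total calls | Feedback rounds |
|---|---|---|---|
| Oshio *et al.* [9] | $O(\log(1/\epsilon))$ | $O(\epsilon^{-1}\log(1/\epsilon))$ | 0 |
| Algorithm V.1 | 5 | $O(\epsilon^{-1})$ | 1 |

Both methods also need GHZ states, whose unitary preparation takes logarithmically many layers of gates but no oracle calls.

## VIII. Conclusions

The experiments of [1] showed that amplitude estimation can lower the error floor of a noisy oracle. We have proved that under unknown Pauli noise the optimal floor is $\Theta(\gamma^2)$, while the circuits of those experiments cannot guarantee better than $\Omega(\gamma)$. One ancilla and four calls per circuit reach the optimal order. Equation (1) gives the full tradeoff between calls, depth, registers and noise.

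The results have the following limits.

- The guarantee is additive in $p$. It gives the same order of accuracy in $\theta$ only away from $0$ and $\pi/2$, so it does not replace the uniform noiseless angle bounds of [7].
- Coherent errors that survive randomized compiling are not covered.
- The floor in Theorem 5 is a black-box bound. Methods that characterize or correct the individual gates of $\mathcal A$ can go below it.
- Our circuits need the full multi-controlled gate $C$, so the single-qubit reflections available for the unary encoding in [1] are not enough.

The shot counts were chosen to keep the proofs short. Tuning them and testing Algorithm IV.1 on a trapped ion device is the natural next step.
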